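# A short proof that von Neumann algebras adequately model the quantum lambda calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Westerbaan proved that von Neumann algebras form an adequate model of Selinger and Valiron's quantum lambda calculus. We give a simpler proof, for the same calculus and the same interpretation. One universal construction supplies the exponentials and the monad. One logical relation then gives adequacy directly, without a soundness theorem, a semantic substitution lemma or a normalisation theorem.

## 1. The theorem and what is new

A *homomorphism* of von Neumann algebras is a normal unital $*$-homomorphism. An *operation* is a normal completely positive subunital map. They form categories $\mathbf{vN}\subseteq\mathbf{vN}_{cp}$. We write $\otimes$ for the spatial tensor product and $fg$ for $f\circ g$.

**Theorem** (Cho–Westerbaan [CW]).

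**(A) Model.** *There are symmetric monoidal adjunctions*
$$\mathbf{Set}\;\rightleftarrows\;\mathbf{vN}^{\mathrm{op}}\;\rightleftarrows\;\mathbf{vN}_{cp}^{\mathrm{op}},\qquad \ell^\infty\dashv\mathrm{nsp},\quad J\dashv F,$$
*where $J$ is the inclusion. The first has an invertible unit, and both its functors are strong monoidal and preserve coproducts. The second is a Kleisli adjunction. The category $\mathbf{vN}^{\mathrm{op}}$ is monoidal closed, has coproducts, and has a terminal tensor unit.*

**(B) Adequacy.** *Every well-typed quantum closure $P:\mathtt{bit}$ satisfies*
$$P\Downarrow\mathtt{ff}=[\![P]\!](1,0),\qquad P\Downarrow\mathtt{tt}=[\![P]\!](0,1).$$

Part (A) lists the facts that constitute the model in [CW, §4.1], following [SV09]. The terms used in (B) are defined in §3.

### Previous proofs

For (A), [CW] uses two separate theorems: Kornell's construction of free exponentials [Ko], and the existence of $F$, obtained from the adjoint functor theorem in [W1]. Westerbaan's thesis [W2, §4.3] develops these foundations in detail.

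The only proof of (B) that I know is that of [CW]. Its steps are:

1. coherence of subtyping, and independence of typing derivations;
2. a semantic substitution lemma, where substitution involves casting terms along subtypings;
3. soundness of the $\beta$-rules;
4. small-step soundness, strengthened to allow spectator qubits;
5. strong normalisation, by translation into the simply typed calculus with sums and the normalisation theorem for that calculus;
6. big-step soundness.

### What is new

Section 4 replaces this chain by one logical relation. It relates *untyped* running terms to maps of algebras. A reduct is never given a denotation, so we need not know how denotations behave under substitution or casting. The relation asserts an exact equality of probabilities, so termination needs no separate proof. The intermediate soundness statements of [CW] are bypassed, not reproved.

For (A), a single short lemma gives the free exponential, the functor $F$ and the function type.

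The method of §4 is biorthogonality [PS, LS], with operators as preconditions [DP]. Hasuo and Hoshino [HH] used biorthogonality for a different quantum calculus, in which the components of a pair cannot be entangled. Jia et al. [J+] used logical relations for another quantum language interpreted in operator algebras. Here entanglement is handled by letting a test carry a *joint* observable of the value and the qubits of the evaluation context. Lemma 1 adapts Kornell's method of summing over all generated solutions, and its slice argument goes back to Tomiyama.

### Background used

Besides the elementary theory of von Neumann algebras, we use the following standard facts; see [Ta, §IV.5] for the first three.

- Both categories are symmetric monoidal under $\otimes$, with unit $\mathbb C$. Direct sums are products in both, and $\otimes$ distributes over arbitrary direct sums.
- The slice maps $\mathrm{id}\otimes\omega:\mathcal C\otimes\mathcal A\to\mathcal C$, for normal states $\omega$ of $\mathcal A$, are $\mathcal C$-bimodule maps and are jointly injective.
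- The commutation theorem: $(\mathcal C\otimes\mathcal A)'=\mathcal C'\otimes\mathcal A'$. The account in [W2] also imports this, as a formula for intersections of tensor products.
- An adjunction whose left adjoint is strong symmetric monoidal is a symmetric monoidal adjunction [Ke].

## 2. Proof of (A)

**Lemma 1.** *Let "map" mean either "operation" throughout or "homomorphism" throughout. For all $\mathcal A,\mathcal B$ there are an algebra $\mathcal E$ and a map $\varepsilon:\mathcal B\to\mathcal E\otimes\mathcal A$ such that every map $f:\mathcal B\to\mathcal C\otimes\mathcal A$ equals $(h\otimes\mathrm{id})\varepsilon$ for a unique homomorphism $h:\mathcal E\to\mathcal C$.*

*Proof.* Call the elements $(\mathrm{id}\otimes\omega)(f(b))$ the *coefficients* of $f$. Let $\mathcal C_f\subseteq\mathcal C\subseteq B(K)$ be the unital von Neumann subalgebra they generate. For $d\in\mathcal C_f'$, all slices of the commutator $[f(b),d\otimes1]\in B(K)\otimes\mathcal A$ vanish, so the commutator is zero. Also $f(b)$ commutes with $1\otimes\mathcal A'$. Hence
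$$f(b)\in(\mathcal C_f'\otimes\mathcal A')'=\mathcal C_f\otimes\mathcal A .$$

The $*$-polynomials in the coefficients are ultraweakly dense in $\mathcal C_f$. Their number is bounded by a cardinal $\kappa$ depending only on $\mathcal A$ and $\mathcal B$. A Hausdorff space with a dense subset of size at most $\kappa$ has at most $2^{2^\kappa}$ points. So the pairs $(\mathcal C_f,f)$ have a *set* of representatives $(\mathcal C_i,f_i)$ up to isomorphism. Put
$$\varepsilon=(f_i)_i:\mathcal B\to\bigoplus_i(\mathcal C_i\otimes\mathcal A)=\Big(\bigoplus_i\mathcal C_i\Big)\otimes\mathcal A,$$
and let $\mathcal E$ be generated by the coefficients of $\varepsilon$. By the first paragraph, $\varepsilon$ maps into $\mathcal E\otimes\mathcal A$.

Given $f$, take for $h$ the projection $\mathcal E\to\mathcal C_i\cong\mathcal C_f\subseteq\mathcal C$. It is unique because it must send each coefficient of $\varepsilon$ to the corresponding coefficient of $f$. ∎

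For homomorphisms, the lemma says that $\mathbf{vN}^{\mathrm{op}}$ is monoidal closed, with exponential $\mathcal B^{*\mathcal A}=\mathcal E$. For operations, write $\mathcal A\multimap\mathcal B=\mathcal E$ and $\Lambda f=h$, so that
$$(\Lambda f\otimes\mathrm{id})\,\varepsilon=f.\tag{1}$$
The case $\mathcal A=\mathbb C$ gives the adjoint $F\mathcal B=\mathbb C\multimap\mathcal B$. Since $J$ is the identity on objects and strict symmetric monoidal, $J\dashv F$ is a symmetric monoidal Kleisli adjunction. Our $\mathcal A\multimap\mathcal B$ is the algebra $(F\mathcal B)^{*\mathcal A}$ used in [CW], because the two have the same universal property.

A *point* of $\mathcal A$ is a homomorphism $\mathcal A\to\mathbb C$. Let $\mathrm{nsp}\,\mathcal A$ be the set of points.

- A homomorphism $\mathcal A\to\ell^\infty(S)$ is an $S$-indexed family of points. This is the first adjunction.
- A point of $\bigoplus_i\mathcal A_i$ sends exactly one of the projections $1_{\mathcal A_i}$ to $1$, by normality. Thus $\mathrm{nsp}\bigoplus_i\mathcal A_i=\coprod_i\mathrm{nsp}\,\mathcal A_i$, and in particular $\mathrm{nsp}\,\ell^\infty(S)=S$.
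- A point of $\mathcal A\otimes\mathcal B$ satisfies $p(a\otimes b)=p(a\otimes1)\,p(1\otimes b)$. So it is the tensor product of a unique pair of points.
- The functor $\ell^\infty$ sends disjoint unions to direct sums, and $\ell^\infty(S)\otimes\ell^\infty(T)=\ell^\infty(S\times T)$ by distributivity.

Finally, $\mathbb C$ is initial in $\mathbf{vN}$. This proves (A). ∎

**Notation.** Put $L\mathcal A=\ell^\infty(\mathrm{nsp}\,\mathcal A)$. Define $\eta:\mathcal A\to L\mathcal A$ by $\eta(a)(p)=p(a)$, with iterates $\eta^n:\mathcal A\to L^n\mathcal A$. Composition with $\eta^n$ is a bijection on points. Hence, for every homomorphism $h:\mathcal A\to\ell^\infty(S)$,
$$\text{there is a unique homomorphism }h^{[n]}:L^n\mathcal A\to\ell^\infty(S)\text{ with }h^{[n]}\eta^n=h.\tag{2}$$
We put $h^{[0]}=h$ for any codomain.

By the list above, we may identify $L^n(\mathcal A\otimes\mathcal B)$ with $L^n\mathcal A\otimes L^n\mathcal B$, and then $\eta^n=\eta^n\otimes\eta^n$. The same holds for $\oplus$. Multiplication $\nabla:L\mathcal A\otimes L\mathcal A\to L\mathcal A$ is restriction to the diagonal. It is a homomorphism, and $p\nabla=p\otimes p$ for every point $p$ of $L\mathcal A$.

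## 3. The calculus and its interpretation

This section recalls the definitions of [CW] in compact notation.

### Types

Types are built from $\mathtt{qbit}$ and $\top$ by $!,\otimes,\oplus,\multimap$. These are interpreted by $M_2$, $\mathbb C$ and $L,\otimes,\oplus,\multimap$ respectively. Put $\mathtt{bit}=\top\oplus\top$.

Subtyping is defined inductively. We have $!^nA<:{!^m}B$ when $n=0$ implies $m=0$, and one of the following holds:

- $A=B=\mathtt{qbit}$ or $A=B=\top$;
- $A$ and $B$ have the same outer binary connective, and their components are related by $<:$, contravariantly on the left of $\multimap$.

(The indices in the $\multimap$ rule are misprinted in [CW]; this is the rule of [SV08].)

The coercion $s:[\![!^mB]\!]\to[\![!^nA]\!]$ is $(\eta^ns_0)^{[m]}$. Here $s_0:[\![B]\!]\to[\![A]\!]$ is built from the coercions of the components. According to the case, it is
$$\mathrm{id},\qquad s\otimes s,\qquad s\oplus s,\qquad\text{or}\qquad\Lambda\big((\mathrm{id}\otimes s)\,\varepsilon\,s\big).$$

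### Terms

The constants $c$ have types $A_c$ and associated operations $f_c$. Below, $U$ is any $2^r\times2^r$ unitary, and $[\![!\mathtt{bit}]\!]=\mathbb C^2$ via $\eta$.
$$\begin{aligned}
A_{\mathtt{new}}&=\mathtt{bit}\multimap\mathtt{qbit},& f_{\mathtt{new}}(a)&=(\langle0|a|0\rangle,\langle1|a|1\rangle),\\
A_{\mathtt{meas}}&=\mathtt{qbit}\multimap{!}\mathtt{bit},& f_{\mathtt{meas}}(a_0,a_1)&=a_0|0\rangle\langle0|+a_1|1\rangle\langle1|,\\
A_U&=\mathtt{qbit}^{\otimes r}\multimap\mathtt{qbit}^{\otimes r},& f_U(a)&=U^*aU.
\end{aligned}$$

For a finite set $X$ of typed variables, $[\![X]\!]$ is the tensor product of the interpretations of their types. We suppress permutations of factors, and also the maps $a\mapsto a\otimes1$ that enlarge $X$.

Suppose $f$ maps into $[\![X]\!]$, $g$ maps into $[\![Y]\!]$, and all variables in $X\cap Y$ have $!$-types. Then $f\odot g$ denotes $f\otimes g$ followed by $\nabla$ on the shared factors. It maps into $[\![X\cup Y]\!]$.

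A typed term $M:A$ denotes an operation $[\![M]\!]:[\![A]\!]\to[\![\mathrm{FV}(M)]\!]$, as follows.

| Term and type | Premises | Denotation |
|---|---|---|
| $x^B:B$ | $x:A$ and $A<:B$ | $s$ |
| $c^B:B$ | $!A_c<:B$ | $(\Lambda f_c)^{[1]}s$ |
| $*^n:{!^n}\top$ | | $(\mathrm{id}_{\mathbb C})^{[n]}$ |
| $\lambda^nx^A.M:{!^n}(A\multimap B)$ | $M:B$ given $x:A$ | $(\Lambda[\![M]\!])^{[n]}$ |
| $MN:B$ | $M:A\multimap B$ and $N:A$ | $([\![M]\!]\odot[\![N]\!])\,\varepsilon$ |
| $\langle M,N\rangle^n:{!^n}(A\otimes B)$ | $M:{!^n}A$ and $N:{!^n}B$ | $[\![M]\!]\odot[\![N]\!]$ |
| $\mathtt{in}_i^nM:{!^n}(A_0\oplus A_1)$ | $M:{!^n}A_i$ | $[\![M]\!]\,\pi_i$ |
| $\mathtt{let}\ \langle x,y\rangle^n=N\ \mathtt{in}\ M:C$ | $N:{!^n}(A\otimes B)$; $M:C$ given $x:{!^n}A$, $y:{!^n}B$ | $(\mathrm{id}\odot[\![N]\!])\,[\![M]\!]$ |
| $\mathtt{match}^n\ N\ \mathtt{with}\ (x_i\mapsto M_i)_{i=0,1}:C$ | $N:{!^n}(A_0\oplus A_1)$; $M_i:C$ given $x_i:{!^n}A_i$ | $(\mathrm{id}\odot[\![N]\!])\,\langle[\![M_0]\!],[\![M_1]\!]\rangle$ |

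Injections and binders also carry their types as annotations. The denotation of a body is read as a map into $[\![Y]\!]\otimes[\![\text{bound variables}]\!]$. Here $Y$ consists of the other free variables of the body, or of both branches for $\mathtt{match}$. The last row uses distributivity.

There are two side conditions.

- **(S1)** In an application, pair, $\mathtt{let}$ or $\mathtt{match}$, a variable free both in $N$ and in the rest of the term has a $!$-type.
- **(S2)** If $n>0$, all free variables of $\lambda^nx.M$ have $!$-types.

**Agreement with [CW].** The side conditions express their context splitting and their promotion rule. The last column is their $[\![-]\!]^{\mathrm{FV}}$, for any typing derivation. Indeed, their weakening followed by "merge" is $\odot$, since $\nabla(a\otimes1)=a=\nabla(1\otimes a)$. Their maps for subtyping, constants, $*^n$ and $\lambda^n$ are homomorphisms built with the monad $(L,\eta,\mu)$. Precompose each with the appropriate power of $\eta$. Naturality of $\eta$ and $\mu\eta=\mathrm{id}$ give $\eta^ns_0$, $\Lambda f_c$, $\mathrm{id}$ and $\Lambda[\![M]\!]$ respectively. By uniqueness in (2), their maps are ours.

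### Evaluation

We run terms with their annotations erased. In [CW] the annotations are carried along; the appendix checks that this does not affect evaluation.

Values $V,W$ are variables, constants, $*$, abstractions, and pairs and injections of values. Write $\bar\imath=\mathtt{in}_i*$, so that $\bar0=\mathtt{ff}$ and $\bar1=\mathtt{tt}$. Evaluation contexts are
$$E::=[\,]\mid EN\mid VE\mid\langle E,N\rangle\mid\langle V,E\rangle\mid\mathtt{in}_iE\mid\mathtt{let}\ \langle x,y\rangle=E\ \mathtt{in}\ M\mid\mathtt{match}\ E\ \mathtt{with}\ (x_i\mapsto M_i)_i .$$
The classical contractions $R\rightsquigarrow R'$ are
$$\begin{aligned}
(\lambda x.M)V&\rightsquigarrow M[V/x],\\
\mathtt{let}\ \langle x,y\rangle=\langle V,W\rangle\ \mathtt{in}\ M&\rightsquigarrow M[V/x,W/y],\\
\mathtt{match}\ \mathtt{in}_jV\ \mathtt{with}\ (x_i\mapsto M_i)_i&\rightsquigarrow M_j[V/x_j].
\end{aligned}$$

A *closure* $[\psi,X,M]$, taken up to renaming, consists of a term $M$, a finite set $X\supseteq\mathrm{FV}(M)$ of qubit names, and a unit vector $\psi\in(\mathbb C^2)^{\otimes X}$. The steps, labelled by their probabilities, are
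$$\begin{aligned}
[\psi,X,E[R]]&\to_1[\psi,X,E[R']],\\
[\psi,X,E[U\langle x_1,\dots,x_r\rangle]]&\to_1[U\psi,X,E[\langle x_1,\dots,x_r\rangle]],\\
[\psi,X,E[\mathtt{new}\ \bar\imath]]&\to_1[\psi\otimes|i\rangle,X\sqcup\{y\},E[y]],\\
[\psi,X,E[\mathtt{meas}\ x]]&\to_{p_i}[\Pi_i\psi/\sqrt{p_i},X,E[\bar\imath]].
\end{aligned}$$
Here $U$ acts on the distinct qubits $x_1,\dots,x_r$. The projection $\Pi_i=|i\rangle\langle i|$ acts on $x$, and $p_i=\|\Pi_i\psi\|^2$. Steps of probability zero are omitted.

A term has at most one decomposition into an evaluation context and a redex. Let $P\Downarrow\bar b$ be the total probability of the finite paths from $P$ to a closure with term $\bar b$. Splitting off the first step gives
$$P\Downarrow\bar b=\sum_{P\to_pP'}p\cdot(P'\Downarrow\bar b)\qquad\text{whenever }P\text{ can step}.\tag{3}$$

An annotated closure $P=[\psi,X,M]$ has type $A$ if $M:A$ when all variables in $X$ have type $\mathtt{qbit}$. Its denotation is $[\![P]\!](a)=\langle\psi|\,[\![M]\!](a)\,|\psi\rangle$.

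## 4. Proof of (B)

Fix $b\in\{0,1\}$. For an erased term $M$, put $\mathcal Q_M=M_2^{\otimes\mathrm{FV}(M)}$, and define $\mathcal Q_E$ in the same way. Call terms or contexts *disjoint* if they share no free variable. If $E$ and $M$ are disjoint, then $\mathcal Q_{E[M]}=\mathcal Q_M\otimes\mathcal Q_E$.

For $q\in\mathcal Q_M$, write
$$M\models q\quad\text{if}\quad[\psi,X,M]\Downarrow\bar b=\langle\psi|q|\psi\rangle\ \text{ for all }X\supseteq\mathrm{FV}(M)\text{ and all unit vectors }\psi .$$

### The relation

By induction on the type $A$ we define two relations:

- $V\sim_Av$, between erased values and homomorphisms $v:[\![A]\!]\to\mathcal Q_V$;
- $M\approx_Af$, between erased terms and operations $f:[\![A]\!]\to\mathcal Q_M$.

The second is determined by the first. An *$A$-test* is a pair $(E,k)$, with $k\in[\![A]\!]\otimes\mathcal Q_E$, such that
$$E[V]\models(v\otimes\mathrm{id})(k)\quad\text{for all }V\sim_Av\text{ with }V\text{ disjoint from }E.$$
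We put $M\approx_Af$ if
$$E[M]\models(f\otimes\mathrm{id})(k)\quad\text{for all }A\text{-tests }(E,k)\text{ with }E\text{ disjoint from }M.$$

The related values are exactly the following.

- $x\sim_{\mathtt{qbit}}\mathrm{id}_{M_2}$ and $*\sim_\top\mathrm{id}_{\mathbb C}$.
- $\langle V,W\rangle\sim_{A\otimes B}v\otimes w$, if $V\sim_Av$, $W\sim_Bw$, and $V,W$ are disjoint.
- $\mathtt{in}_iV\sim_{A_0\oplus A_1}v\pi_i$, if $V\sim_{A_i}v$.
- $V\sim_{A\multimap B}v$, if $VW\approx_B(v\otimes w)\varepsilon$ for all $W\sim_Aw$ with $W$ disjoint from $V$.
- $V\sim_{!A}v$, if $V$ is closed and $V\sim_Av\eta$.

Iterating the last clause gives
$$V\sim_{!^nA}v\iff V\sim_Av\eta^n,\text{ and }V\text{ is closed if }n>0.\tag{4}$$

A closed value can only be related to a point. For points, (2) gives $(p\otimes p')^{[n]}=p^{[n]}\otimes p'^{[n]}$ and $(p\pi_i)^{[n]}=p^{[n]}\pi_i$. Therefore
$${\sim_{!^n(A\otimes B)}}={\sim_{!^nA\,\otimes\,!^nB}},\qquad{\sim_{!^n(A\oplus B)}}={\sim_{!^nA\,\oplus\,!^nB}}.\tag{5}$$

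**Lemma 2.**

1. *If $V\sim_Av$, then $V\approx_Av$.*
2. *If $R\rightsquigarrow R'$ and $R'\approx_Af$, then $R\approx_Af$.*
3. *Let $M\approx_Af$, let $E$ be disjoint from $M$, and let $g:[\![B]\!]\to[\![A]\!]\otimes\mathcal Q_E$ be an operation. Suppose $E[V]\approx_B(v\otimes\mathrm{id})g$ for all $V\sim_Av$ disjoint from $E$. Then $E[M]\approx_B(f\otimes\mathrm{id})g$.*

*Proof.* Part 1 is the definition of a test. Part 2 follows from (3) and $\mathrm{FV}(R')\subseteq\mathrm{FV}(R)$. For part 3, let $(E',k)$ be a $B$-test disjoint from $E[M]$. By hypothesis, $(E'[E],(g\otimes\mathrm{id})(k))$ is an $A$-test. It is disjoint from $M$, so we apply $M\approx_Af$ to it. ∎

**Lemma 3.** *If $A<:B$ with coercion $s$, and $V\sim_Av$, then $V\sim_Bvs$.*

*Proof.* Induct on the subtyping. We have $s\eta^m=\eta^ns_0$, and $m>0$ implies $n>0$. So by (4) it suffices to treat $s_0$. The base cases are trivial, and the cases $\otimes$ and $\oplus$ follow componentwise.

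Consider $(A\multimap B)<:(A'\multimap B')$. Let $s_1$ and $s_2$ be the coercions of $A'<:A$ and $B<:B'$. Take $W\sim_{A'}w$ disjoint from $V$. By induction $W\sim_Aws_1$, so $VW\approx_B(v\otimes ws_1)\varepsilon$. The induction hypothesis for $s_2$, and Lemma 2(3) with $E=[\,]$, give
$$VW\approx_{B'}(v\otimes ws_1)\,\varepsilon\,s_2=(vs_0\otimes w)\,\varepsilon .$$
The equality is (1). ∎

**Lemma 4.** *Each constant satisfies $c\sim_{A_c}\Lambda f_c$.*

*Proof.* Write $A_c=A\multimap B$. By (1), we must show $cW\approx_Bwf_c$ whenever $W\sim_Aw$. Take a $B$-test $(E,k)$ disjoint from $W$, and a closure $P=[\psi,X,E[cW]]$. The table lists all possible arguments, together with results $V_i\sim_Bv_i$ and operators $K_i$.

| $c$ | $(W,w)$ | $(V_i,v_i)$ | $K_i$ |
|---|---|---|---|
| $U$ | $(\langle x_1,\dots,x_r\rangle,\mathrm{id})$, with distinct $x_j$ | $(W,\mathrm{id})$ | $U$ |
| $\mathtt{new}$ | $(\bar\jmath,\pi_j)$ | $(y,\mathrm{id})$, with $y\notin X$ | $\lvert j\rangle:\mathbb C\to\mathbb C^2$ |
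| $\mathtt{meas}$ | $(x,\mathrm{id})$ | $(\bar\imath,\pi_i)$, for $i=0,1$ | $\Pi_i$ |

In each row, $wf_c(a)=\sum_iK_i^*v_i(a)K_i$ by the definition of $f_c$. Moreover, $P$ steps with probability $\|K_i\psi\|^2$ to the term $E[V_i]$ in the state $K_i\psi/\|K_i\psi\|$. Each $V_i$ is disjoint from $E$. By (3) and the definition of a test,
$$P\Downarrow\bar b=\sum_i\langle K_i\psi|\,(v_i\otimes\mathrm{id})(k)\,|K_i\psi\rangle=\langle\psi|\,(wf_c\otimes\mathrm{id})(k)\,|\psi\rangle .$$
The last equality holds because $K_i$ does not act on the qubits of $E$. ∎

### The main induction

An *environment* $\rho$ on a finite set $Y$ of typed variables assigns to each $x:A$ in $Y$ a pair $V_x\sim_Av_x$, with the $V_x$ pairwise disjoint. Write $M\rho$ for the erasure of $M$ with each $V_x$ substituted for $x$. Also write $\rho$ for the homomorphism $\bigotimes_xv_x$, taken over $Y$ or any subset of $Y$. Since the $v_x$ are unital, this is consistent with suppressing $a\mapsto a\otimes1$.

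A variable of $!$-type is assigned a closed value and a point $p$, and $p\nabla=p\otimes p$. So the two parts of a term in (S1) become disjoint after substitution, and
$$\rho\,(f\odot g)=\rho f\otimes\rho g.\tag{6}$$

**Lemma 5.** *If $M:A$ and $\rho$ is an environment on a set containing $\mathrm{FV}(M)$, then $M\rho\approx_A\rho[\![M]\!]$.*

*Proof.* Induct on the term. In the first two cases below we prove $\sim$, which suffices by Lemma 2(1).

*Variables, constants and unit.* For a variable, use Lemma 3. For a constant, use Lemma 4, then (4), then Lemma 3. For $*^n$, use (4).

*Abstraction $\lambda^nx^A.M$.* Restrict $\rho$ to the free variables of this term. Put $V=(\lambda x.M)\rho$ and $v=\rho\,\Lambda[\![M]\!]$. Given $W\sim_Aw$ disjoint from $V$, extend $\rho$ to an environment $\rho'$ by $x\mapsto(W,w)$. Then, using (1),
$$VW\rightsquigarrow M\rho',\qquad(v\otimes w)\varepsilon=(\rho\otimes w)[\![M]\!]=\rho'[\![M]\!].$$
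Induction and Lemma 2(2) give $V\sim_{A\multimap B}v$. Now $v=\rho[\![\lambda^nx.M]\!]\eta^n$, and if $n>0$ then $V$ is closed by (S2). Apply (4).

*Application $MN$.* Put $f=\rho[\![M]\!]$ and $g=\rho[\![N]\!]$. By induction, $M\rho\approx f$ and $N\rho\approx g$. By (6), the goal is $(M\rho)(N\rho)\approx(f\otimes g)\varepsilon$.

Apply Lemma 2(3) to the context $[\,](N\rho)$ and the operation $(\mathrm{id}\otimes g)\varepsilon$. This replaces $(M\rho,f)$ in the goal by a related value $(V,v)$ disjoint from $N\rho$. Apply it again to $V[\,]$ and $(v\otimes\mathrm{id})\varepsilon$. It remains to show $VW\approx(v\otimes w)\varepsilon$ for disjoint related values. This is the definition of $V\sim_{A\multimap B}v$.

*Pairs and injections.* The same two applications of Lemma 2(3), with contexts $\langle[\,],N\rho\rangle$ and $\langle V,[\,]\rangle$ and without $\varepsilon$, reduce the pair case to $\langle V,W\rangle\approx v\otimes w$. One application reduces the injection case to $\mathtt{in}_iV\approx v\pi_i$. Both hold by (5) and Lemma 2(1).

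*Let and match.* The denotation has the form $(\mathrm{id}_{[\![Y]\!]}\odot[\![N]\!])\,h$, where $h$ is $[\![M]\!]$ or $\langle[\![M_0]\!],[\![M_1]\!]\rangle$. The substituted term has the form $E[N\rho]$, where $E$ is the $\mathtt{let}$ or $\mathtt{match}$ context. Use (6), induction for $N$, and Lemma 2(3) with the operation $(\rho|_Y\otimes\mathrm{id})h$. It remains to show
$$E[Z]\approx_C(\rho|_Y\otimes z)\,h$$
for every related value $(Z,z)$ at the type of $N$, with $Z$ disjoint from $E$. By (5), these values are as follows.

- For $\mathtt{let}$, $(Z,z)=(\langle V,W\rangle,v\otimes w)$. Extend $\rho|_Y$ to $\rho'$ by $x\mapsto(V,v)$ and $y\mapsto(W,w)$. Then $E[Z]\rightsquigarrow M\rho'$ and $(\rho|_Y\otimes z)h=\rho'[\![M]\!]$.
- For $\mathtt{match}$, $(Z,z)=(\mathtt{in}_iV,v\pi_i)$. Extend $\rho|_Y$ to $\rho'$ by $x_i\mapsto(V,v)$. Then $E[Z]\rightsquigarrow M_i\rho'$ and $(\rho|_Y\otimes z)h=\rho'[\![M_i]\!]$.

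In both cases, induction and Lemma 2(2) finish the proof. ∎

### Conclusion

Let $P=[\psi,X,M]$ have type $\mathtt{bit}$. Lemma 5, with the environment $x\mapsto(x,\mathrm{id})$, gives $M\approx_{\mathtt{bit}}[\![M]\!]$ for the erasure of $M$.

Put $e_0=(1,0)$ and $e_1=(0,1)$. The related values at $\mathtt{bit}$ are the pairs $(\bar\imath,\pi_i)$. A closure with term $\bar\imath$ yields $\bar b$ with probability $\delta_{ib}=\pi_i(e_b)$. So $([\,],e_b)$ is a $\mathtt{bit}$-test, and therefore $M\models[\![M]\!](e_b)$. That is,
$$P\Downarrow\bar b=\langle\psi|\,[\![M]\!](e_b)\,|\psi\rangle=[\![P]\!](e_b).$$
This proves (B). ∎

## Appendix. Annotations do not affect evaluation

The reduction rules of [CW, Table 3] are those of §3 with annotations. Substitution there replaces an occurrence $x^{A'}$ of $x:A$ by the value cast to type $A'$, as in [SV08, §2.5]. For completeness, we give the routine syntactic check that a well-typed closure and its erasure take the same steps.

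*Casting.* Suppose $M:A$. Replace the types of its free variables by subtypes, and $A$ by a supertype. Then $M$ can be re-annotated to have the new type, by recursion on $M$:

- For variables and constants, use transitivity of $<:$. For $*$, change the index.
- For abstractions, pairs and injections, cast the immediate subterms to the new component types.
- For an application, change the result type of the function.
- For $\mathtt{let}$ and $\mathtt{match}$, change the type of the bodies.

(S1) and (S2) persist because a subtype of a $!$-type is a $!$-type. Casting does not change the erasure, so erasure commutes with substitution.

*Classical steps.* Evaluation contexts bind no variables at the hole, so the free variables of a redex have type $\mathtt{qbit}$. By induction on values, a value of $!$-type whose free variables all have type $\mathtt{qbit}$ is closed.

Typing forces the annotations required by the classical rules: an applied abstraction has index $0$, and a constructor has the same annotations as its eliminator.

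When $V$ replaces $x$, there are two cases. If $x$ has a $!$-type, then $V$ is closed and cannot violate a side condition. Otherwise, $x$ is never shared as in (S1), and is not free in any $\lambda^n$ with $n>0$. The variables of $V$ occur nowhere else in the redex, so they inherit these properties. Thus the contractum has the type of the redex and no new free variables.

*Quantum steps.* In a redex $cW$, the constant has a type $A\multimap B$ with $A_c<:A\multimap B$. By the observation on closed values, the type of a qubit variable, or of a tuple of them, contains no $!$. The only supertype of $\mathtt{qbit}^{\otimes r}$ is itself, and the supertypes of $!\mathtt{bit}$ are the types $!^n\mathtt{bit}$. So the constant is one of
$$U^{\mathtt{qbit}^{\otimes r}\multimap\mathtt{qbit}^{\otimes r}},\qquad\mathtt{meas}^{\mathtt{qbit}\multimap!^n\mathtt{bit}},\qquad\mathtt{new}^{A\multimap\mathtt{qbit}}\ \text{ with }A<:\mathtt{bit}.$$
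These are the cases covered by the annotated rules. Their results have type $B$, and any new free variable is fresh.

Hence steps preserve typing, and erasure is a probability-preserving bijection between the reduction paths of a well-typed closure and those of its erasure. The only values of type $\mathtt{bit}$ over qubit variables are $\mathtt{ff}^0$ and $\mathtt{tt}^0$. So the two definitions of $P\Downarrow\bar b$ agree. ∎
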